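\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\whM}{\widehat M}
\newcommand{\whZ}{\widehat Z}
\newcommand{\whH}{\widehat H}
\newcommand{\whT}{\widehat T}
\newcommand{\whN}{\widehat N}
\newcommand{\calI}{\mathcal I}

\title{Black-box Selective Inference via Sparse Bootstrapping:\\
Arbitrary Selection Rules up to the Optimal Dimension}
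\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One can adjust for a black-box selection algorithm by rerunning it on bootstrap samples. The guarantee of Liu, Markovic-Voronov and Taylor for this approach needs a known summary statistic of fixed dimension, a Lipschitz selection probability, and a learner that is assumed to be accurate. We remove these requirements for algorithms that depend on an average of independent, identically distributed rows. Our resamples overwrite slightly more than $\sqrt n$ of the $n$ rows, at a randomly chosen scale. The resulting interval has asymptotically exact conditional coverage and root-$n$ length for every measurable rule with non-vanishing selection probability. The only condition on the summary statistic is that it cannot detect a few duplicated rows. The statistic need not be known, and for Gaussian and many other rows its dimension may be any $d=o(n)$. This range is optimal: for $d\ge cn$, every resampling procedure with root-$n$ intervals and $e^{o(\sqrt n)}$ reruns can have coverage arbitrarily close to zero. Procedures based on $B$ ordinary bootstrap samples already fail when $d\gg\log B$.
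\end{abstract}

\section{Introduction}

A parameter that was chosen by looking at the data is often missed by its usual confidence interval. Conditioning on the choice restores validity \citep{fithian}. For the lasso with Gaussian errors the conditional law is explicit \citep{lee}, and asymptotic versions are available for polyhedral and randomized rules \citep{tibshirani,tian}. These methods use a description of the selection event.

Without such a description, one can still rerun the algorithm. \citet{markovic} do so on synthetic values of a summary statistic. \citet{liu} use bootstrap samples and fit the selection probability by a neural network. Their theorem gives asymptotic coverage when the summary statistic is known and of fixed dimension, the selection probability is locally Lipschitz, and the fitted probability is accurate. The last property is assumed rather than proved. The Lipschitz condition excludes hard selection rules near their decision boundary, where selection matters most.

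Later work has taken two directions. When data can be simulated from a specified null law, one can use transport maps \citep{flow}, pseudo-marginal chains \citep{he} or exact weighted rank tests \citep{replay}. Without a parametric model, \citet{gunsilius} rerun the algorithm on subsamples. They need no summary statistic, but assume that the selection behavior is stable across sample sizes. We know of no earlier result that gives asymptotically exact conditional coverage for all measurable rules when both the distribution and the summary statistic are unknown.

This paper proves such a result and finds the dimension at which it ends. We arrange the rows in pairs and overwrite a few rows by their partners. Tilting this choice moves the estimator by a prescribed number of standard errors. Every other average then moves by its regression on the estimator, so the summary statistic never has to be identified. The original selection uses all the data and is not altered.

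The paper is organized as follows. Section~\ref{sec:problem} sets up the problem, and Section~\ref{sec:method} defines the procedure. Section~\ref{sec:theory} gives the coverage guarantee, shows that the procedure recovers the oracle pivot for regular rules, and gives matching impossibility results. Section~\ref{sec:app} verifies the assumptions in several settings. Proofs are in the appendix.

\section{Problem formulation}
\label{sec:problem}

The dataset $D=(X_1,\dots,X_n)$ has i.i.d.\ rows with unknown law $F$. For simplicity, $n=2m$ is even. An algorithm selects
\[
\whM=\mathcal S(\whZ,\omega),\qquad \whZ=\frac1n\sum_{i=1}^n g(X_i)\in\R^d,
\]
where $\omega$ is independent noise, drawn afresh in each run. Following \citet{liu}, we call $\whZ$ the \emph{basis}. The analyst can run the algorithm on a dataset, but knows neither $g$ nor $\mathcal S$. Both maps are measurable.

Fix an output $M$. It may be a model, or a feature of one, such as the inclusion of a given variable. Write
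\[
\pi(z)=\PP\{\mathcal S(z,\omega)=M\},\qquad p_n=\PP\{\whM=M\}.
\]
The target is a real parameter $\theta=\theta(F,M)$, with estimator $\hat\theta$ and standard error $\hat\sigma/\sqrt n$. We seek an interval that covers $\theta$ with probability $1-\alpha$ given $\whM=M$. All these objects may depend on $n$.

\subsection{The proposed method}

Put $\whT(\vartheta)=\sqrt n(\hat\theta-\vartheta)/\hat\sigma$. Let $\psi$ be the standardized influence function of $\hat\theta$, let $\Gamma=\Cov(g(X),\psi(X))$, and let $\varphi$ be the standard normal density. If $(\hat\theta,\whZ)$ were Gaussian with known covariance, the usual conditional pivot would be
\begin{equation}
\label{eq:oracle}
H(\vartheta)=\frac{\int_{-\infty}^0\varphi(\whT(\vartheta)+t)\,\pi(\whZ+t\Gamma/\sqrt n)\rd t}
{\int_{\R}\varphi(\whT(\vartheta)+t)\,\pi(\whZ+t\Gamma/\sqrt n)\rd t}.
\end{equation}
We call it the \emph{oracle pivot}. \citet{liu} replace $\pi$ by a fitted function. An arbitrary measurable $\pi$ cannot be learned uniformly from finitely many runs, and we do not try to learn it. In place of $\pi(\whZ+t\Gamma/\sqrt n)$ we use the probability of selecting $M$ on a resample that moves $\hat\theta$ by about $t$ standard errors. For irregular rules these two quantities can be very different. The new pivot turns out to be asymptotically uniform regardless.

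\subsection{A first example --- drop-the-losers design}

A trial observes $4n$ subjects on each of $K$ arms, keeps the arm with the largest mean, and observes $n$ more subjects on that arm. Let a row consist of four first-stage outcomes and one potential second-stage outcome for each arm. The basis is the vector of first-stage means, and $\hat\theta$ is the pooled mean of arm $M$. Only observed outcomes are needed to compute $\hat\theta$ and to rerun the selection.

Here $\pi$ is the indicator of a convex cone. If the arms have equal means, $\whZ$ lies within $O_p(n^{-1/2})$ of its boundary, so the Lipschitz assumption of \citet{liu} fails. More generally, a fixed Lipschitz constant lets $\pi$ vary by only $O(n^{-1/2})$ over bounded $t$ in \eqref{eq:oracle}. When $p_n$ is bounded below, that assumption therefore makes the oracle pivot asymptotically equal to the unadjusted one.

\section{Estimating the selection probability}
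\label{sec:method}

\subsection{Generate training data}

Pair the rows as $(1,2),(3,4),\dots$, and let $i'$ be the partner of $i$. Given probabilities $q_1,\dots,q_n$, a \emph{sparse resample} treats the pairs independently. In the pair $\{i,i'\}$ it overwrites $X_i$ by $X_{i'}$ with probability $q_i$, overwrites $X_{i'}$ by $X_i$ with probability $q_{i'}$, and otherwise does nothing. The sample size remains $n$.

Choose an integer $k\in[\sqrt n,n/6]$ and set
\[
r=k/n,\qquad L=(k/\sqrt n)^{1/4}.
\]
Let $\hat\psi_i$ estimate $\psi(X_i)$, and let $[x]_L$ be $x$ clipped to $[-L,L]$. The training data are generated as follows.
\begin{enumerate}
\item Draw one scale $\bar s\in[r/L,r]$, with $\log\bar s$ uniformly distributed.
\item For $b=1,\dots,B$ independently, draw $s_b\sim\mathrm{Unif}[\bar s,2\bar s]$ and $t_b\sim\mathrm{Unif}[-L,L]$, and form a sparse resample of $D$ with
\begin{equation}
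\label{eq:q}
q_i=s_b-t_b[\hat\psi_i]_L/\sqrt n .
\end{equation}
\item Run the algorithm on each resample. Set $\ell_b=1$ if it returns $M$, and $\ell_b=0$ otherwise.
\end{enumerate}
Tilting a resampling scheme along the influence function goes back to \citet{efron}.

The shared random scale has a different purpose. Monte Carlo tests based on local moves rely on running the moves backwards \citep{besag}, and an overwritten row cannot be recovered. However, long averages of a contraction semigroup converge to an orthogonal projection, which is self-adjoint even if the semigroup is not. At most scales the averages already behave like a projection, and this substitutes for reversibility. Random scales were used to predict arbitrary sequences by \citet{drucker} and \citet{qiao}. Our Lemma~\ref{lem:scale} is a square-function estimate of the type in \citet{jones}.

\subsection{Computing p-values}

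With the convention $0/0=1/2$, define
\begin{equation}
\label{eq:pivot}
\whH(\vartheta)=\frac{\sum_b\ell_b\,\varphi(\whT(\vartheta)+t_b)\one\{t_b\le0\}}{\sum_b\ell_b\,\varphi(\whT(\vartheta)+t_b)},
\qquad
\calI=\{\vartheta:\alpha/2\le\whH(\vartheta)\le1-\alpha/2\}.
\end{equation}
The one-sided p-values are $\whH(\vartheta)$ and $1-\whH(\vartheta)$. The weights form an exponential family in $\vartheta$, so $\whH$ is nonincreasing and $\calI$ is an interval. The same $B$ runs serve all $\vartheta$.

\section{Theoretical analysis}
\label{sec:theory}

Limits are taken along arbitrary sequences of problems. The conclusions are therefore uniform over any class on which the assumptions hold uniformly. The first assumption concerns only the estimator, before selection.

\begin{assumption}[Asymptotic linearity]
\label{as:target}
We have $\E\psi(X)=0$ and $\E\psi(X)^2=1$, and $\psi(X)^2$ is uniformly integrable over $n$. Moreover,
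\[
\whT(\theta)=\frac1{\sqrt n}\sum_i\psi(X_i)+o_p(1),\qquad
\frac1n\sum_i\{\hat\psi_i-\psi(X_i)\}^2=O_p(n^{-1/2}).
\]
\end{assumption}

For a sample mean with bounded kurtosis, this holds with $\hat\psi_i$ equal to the standardized observations.

\begin{assumption}[Tuning]
\label{as:tuning}
We have $k/\sqrt n\to\infty$, $k=o(n^{2/3})$ and $B/L\to\infty$.
\end{assumption}

One admissible choice is $k\asymp\sqrt n\log n$ and $B\ge\log n$. Any budget $B\to\infty$ is enough if $k/\sqrt n$ grows slowly.

The last assumption concerns the basis. Let $Y_1,Y_2,\dots$ be independent copies of $g(X)$, write $Y_{a:b}=\sum_{i=a}^bY_i$, and let $\TV$ denote the total variation distance between laws. Define
\[
\Delta_n(k)=\max_{0\le j\le k}\TV\big(Y_{1:m}+Y_{m+1:m+2j},\ Y_{1:m}+2Y_{m+1:m+j}\big).
\]

\begin{assumption}[Undetectable duplicates]
\label{as:basis}
We have $\Delta_n(k)\to0$.
\end{assumption}

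Replacing pairs in two batches shows that $\Delta_n(k+k')\le\Delta_n(k)+\Delta_n(k')$. Hence a suitable $k$ exists exactly when $\Delta_n(\lceil\sqrt n\rceil)\to0$. The assumption does not involve $\mathcal S$, and it asks for neither moments nor normality of the basis. Section~\ref{sec:app} verifies it for dimensions up to $d=o(n)$.

\begin{theorem}[Conditional coverage for every rule]
\label{thm:main}
Under Assumptions~\ref{as:target}, \ref{as:tuning} and \ref{as:basis}, for every sequence of measurable rules $\mathcal S$,
\begin{equation}
\label{eq:main}
\sup_{x\in[0,1]}\big|\PP\{\whM=M,\ \whH(\theta)\le x\}-x\,p_n\big|\to0 .
\end{equation}
If $\liminf p_n>0$, then
\[
\PP\{\theta\in\calI\mid\whM=M\}\to1-\alpha,
\]
and, given $\whM=M$, the length of $\calI$ is $O_p(\hat\sigma/\sqrt n)$.
\end{theorem}

If there are boundedly many outputs, each satisfying Assumption~\ref{as:target}, summing \eqref{eq:main} gives the unconditional coverage considered by \citet{liu}. A lower bound on $p_n$ is implicit in their argument too, because they control the absolute error of the numerator and denominator of the pivot. Their theorem is phrased for abstract statistics and allows an ancillary statistic to be marginalized. We treat i.i.d.\ rows and marginalize only over $\omega$.

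For regular rules, the procedure loses nothing by not knowing $g$, $\Gamma$ or $\pi$, and Assumption~\ref{as:basis} can be dropped.

\begin{theorem}[Agreement with the oracle]
\label{thm:oracle}
Let Assumptions~\ref{as:target} and \ref{as:tuning} hold, let $d$ be fixed, and let $\Cov(g(X))$ be bounded. Suppose that for each $t\in\R$ and all random vectors $\epsilon_n=o_p(n^{-1/2})$,
\begin{equation}
\label{eq:cont}
\pi(\whZ+t\Gamma/\sqrt n+\epsilon_n)-\pi(\whZ+t\Gamma/\sqrt n)=o_p(1).
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold, and for every $C<\infty$,
\[
\one\{\whM=M\}\sup_{\vartheta:\,|\whT(\vartheta)|\le C}|\whH(\vartheta)-H(\vartheta)|=o_p(1).
\]
\end{theorem}

The local Lipschitz assumption of \citet{liu} implies \eqref{eq:cont}. The condition also holds for indicators of unions of boundedly many convex sets when $\sqrt n(\whZ-\E\whZ)$ has a nondegenerate normal limit. Indeed, that convergence is uniform over convex sets \citep{rao}, and thin neighborhoods of convex boundaries have uniformly small Gaussian measure. This covers the drop-the-losers design.

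We now show that the range of Theorem~\ref{thm:main} cannot be enlarged by a different method. A \emph{resampling procedure} runs the algorithm on at most $B<\infty$ datasets, each made of $n$ rows of $D$ with repetition allowed, and returns an interval $\calI$. It may be randomized and may choose the datasets adaptively. Consider rows $X=(\xi,G)$, where $\xi\sim\mathrm{Bernoulli}(\theta)$ is independent of $G$, and take $g(X)=X$. The procedure may know $g$.

Let $\calI^\circ$ be the interval returned when every run gives $M$. Call the procedure \emph{informative} if, for some $C$, the length of $\calI^\circ$ is at most $C/\sqrt n$ with probability tending to one at $\theta=1/2$, uniformly over the laws of $G$ considered. This only asks for root-$n$ length when there is no selection. Our procedure is informative, because it then approaches the Wald interval.

\begin{theorem}[Limits of resampling]
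\label{thm:lower}
Fix $\eta>0$ and an informative resampling procedure. Consider any of the following cases.
\begin{enumerate}
\item[(a)] $G\sim\N(\mu,I_d)$ with $\mu$ unknown, $d\ge cn$ for some $c>0$, and $\log B=o(\sqrt n)$.
\item[(b)] $G\sim\N(\mu,I_d)$ with $\mu$ unknown, $d\to\infty$, $d\le n$, $\log B=o(d)$, and the datasets are ordinary bootstrap samples.
\item[(c)] $G$ is uniform on $n^3$ rationally independent points of $[0,1]$, and $B$ is arbitrary.
\end{enumerate}
Then there are parameters with $\theta=1/2+O(n^{-1/2})$ and deterministic rules $\mathcal S$ such that
\[
\liminf p_n>0,\qquad \limsup\PP\{\theta\in\calI\mid\whM=M\}\le\eta .
\]
\end{theorem}

Theorem~\ref{thm:main} applies to the model in (a) whenever $d=o(n)$, so the threshold is sharp, with no logarithmic gap. If $g$ is unknown, a version of (a) also holds for procedures that invent new rows; see Appendix~\ref{app:lower}. Part (b) applies to any learner trained on ordinary bootstrap samples. With polynomially many runs, such methods are limited to $d=O(\log n)$. In part (c) the rows are bounded and two-dimensional. Thus weak asymptotic normality and bootstrap consistency cannot replace Assumption~\ref{as:basis}.

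\section{Applications}
\label{sec:app}

Two bounds make Assumption~\ref{as:basis} easy to check.

\begin{proposition}
\label{prop:delta}
(i) Suppose $Y_1$ has mean zero and identity covariance, and let $\tau_n=\TV(Y_{1:m}/\sqrt m,\N(0,I_d))$. Then
\[
\Delta_n(k)\le2\tau_n+18k\sqrt d/n+3k\,\PP\{\|Y_1\|^2>n/8\}.
\]
(ii) If $Y_{1:m}$ is discrete with Shannon entropy $\mathsf H_m$, then $\Delta_n(k)\le(k\mathsf H_m/n)^{1/2}$.
\end{proposition}

Affine maps of $g$ do not increase $\Delta_n$, so the standardization in (i) is harmless. For independent blocks of coordinates the bounds add.

\subsection{Lasso and other regression procedures}

Let $d$ and the law of $Y_1$ be fixed, with finite second moments. Prokhorov's theorem states that $\tau_n\to0$ if some convolution power of this law has an absolutely continuous component \citep[see][]{bally}. Assumption~\ref{as:basis} then holds for all $k=o(n)$.

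In regression, let $X=(x,y)$ have a fixed density with finite eighth moments, and take $g(X)=XX^\top$, viewed in the space of symmetric matrices. A sum of $\dim X$ such matrices has a density. A least-squares coefficient with positive asymptotic variance satisfies Assumption~\ref{as:target}, using the sandwich standard error and plug-in influence values. Theorem~\ref{thm:main} thus covers every rule computed from the Gram matrix, including best subset selection and the lasso tuned by an information criterion.

\subsection{Benjamini--Hochberg and other screening procedures}

If $\Var\|Y_1\|^2=O(d)$ and $d=o(n)$, Chebyshev's inequality reduces (i) to
\[
\Delta_n(k)\le2\tau_n+O(k\sqrt d/n).
\]
When $\tau_n\to0$, we may take any $k$ with $\sqrt n\ll k\ll\min(n/\sqrt d,\,n^{2/3})$. Only an upper bound on $d$ is needed for this choice. These conditions hold in the following cases, the last two by Pinsker's inequality.
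\begin{itemize}
\item $Y_1$ is Gaussian with arbitrary unknown covariance, and $d=o(n)$. Here $\tau_n=0$.
\item $Y_1$ is an affine image of $d=o(n)$ i.i.d.\ variables whose fixed density has finite entropy and finite fourth moment. The relative entropy to the normal law is $O(1/m)$ per coordinate \citep{bobkov}.
\item The standardized $Y_1$ has a bounded Poincar\'e constant and relative Fisher information $O(d)$, and $d\log n=o(n)$. The relative entropy is $O(d\log m/m)$ \citep[Section 4.2]{courtade}.
\end{itemize}
For example, one may apply the Benjamini--Hochberg procedure to $o(n)$ arbitrarily correlated Gaussian means. The interval for a given mean is valid conditional on its rejection, provided the rejection probability stays bounded below.

\subsection{Discrete data}

If $g$ has integer entries bounded by a power of $n$, then $\mathsf H_m=O(d\log n)$. By (ii), a suitable $k$ exists for \emph{every} distribution once $d\log n=o(\sqrt n)$. This includes sparse counts that are far from normal. It also handles the Bernoulli coordinate in Theorem~\ref{thm:lower}(a).

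\section{Conclusion}

Sparse resampling at a random scale gives valid conditional inference for every measurable rule of an unknown basis. It needs no smoothness and no learner, and it reaches the optimal range $d=o(n)$. The guarantee is asymptotic and concerns selection events of non-vanishing probability. The error bound from the random scale decays only logarithmically in $L$, and we make no claim about accuracy in small samples. Optimal rates, and the trade-off between dimension and rarity of selection, remain open.

\appendix
\section{Proofs}

Write $P=F^n$, $\ell_0=\one\{\whM=M\}$, $\pi(D)=\pi(\whZ(D))$ and $T(D)=n^{-1/2}\sum_i\psi(X_i)$. Let $a=[\psi]_L$. Uniform integrability gives $\E(a(X)-\psi(X))^2\to0$, and $T\Rightarrow\N(0,1)$ under $P$ by Lindeberg's theorem.

Call $(s,t)$ \emph{admissible} if $r/(2L)\le s\le4r$ and $|t|\le L$. Let $Q_{s,t}$ be the Markov kernel on datasets given by the sparse resample with $q_i=s-ta(X_i)/\sqrt n$. Since $r=L^4/\sqrt n$, we have $s/2\le q_i\le3s/2$ once $L\ge4$. Let $R_u$ be the kernel with all $q_i=(1-e^{-2u})/2$.

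A pair in which a row has been overwritten is \emph{collapsed}, and no kernel changes it again. We record the collapsed pairs as part of the dataset; $\pi$ and $T$ ignore this record. The kernels $R_u$ form a semigroup. A product $QQ'$ means first $Q$ and then $Q'$. We write $Q\approx Q'$ if $\sup_D\TV(Q(D,\cdot),Q'(D,\cdot))\to0$.

\subsection{Proof of Theorem~\ref{thm:main}}

The four lemmas stated in this proof are proved in the subsections that follow it.

\begin{lemma}[Comparison of kernels]
\label{lem:kernel}
Uniformly over admissible arguments, $Q_{s,0}\approx R_s$ and $Q_{s,t}Q_{s',t'}\approx Q_{s+s',t+t'}$. Under $P$, the total variation distance between $Q_{s,t}(D,\cdot)$ and the resampling law given by \eqref{eq:q} at $(s,t)$ is $o_p(1)$, also uniformly.
\end{lemma}

Define $K_t=\int_1^2Q_{\bar sv,t}\rd v$. Let $h_t=K_t\pi$ for $|t|\le L$, and $h_t=0$ otherwise. For $x\le\infty$ put
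\[
N_x=\int_{-\infty}^x\varphi(T+t)h_t\rd t\in[0,1],\qquad
\whN_x=\frac{2L}B\sum_b\ell_b\,\varphi(\whT(\theta)+t_b)\one\{t_b\le x\}.
\]
Given $(D,\bar s)$, the variance of $\whN_x$ is at most $L/B$. Its conditional mean is $N_x+o_p(1)$, by Lemma~\ref{lem:kernel} and the bound $\int|\varphi(y+t)-\varphi(y'+t)|\rd t\le|y-y'|$. Hence
\begin{equation}
\label{eq:mc}
\whN_x-N_x=o_p(1)\quad\text{for each }x\le\infty.
\end{equation}
We will show that, for every bounded continuous $W$ on $[0,\infty)^2$,
\begin{equation}
\label{eq:key}
\E[\pi\,W(N_0,N_\infty)]-\E\int_0^{N_\infty}W(y,N_\infty)\rd y\to0 .
\end{equation}

\paragraph{Step 1: \eqref{eq:key} implies the theorem.}
By \eqref{eq:mc}, the first term of \eqref{eq:key} equals $\E[\ell_0W(\whN_0,\whN_\infty)]+o(1)$. Taking $W=1$ gives $p_n=\E N_\infty+o(1)$.

Fix $\delta>0$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, zero on $[0,\delta]$ and one on $[2\delta,\infty)$. Taking $W=1-\chi(z)$ gives $\E[\ell_0(1-\chi(\whN_\infty))]\le2\delta+o(1)$. Now take $W(y,z)=\chi(z)f(\min(y/z,1))$ with $f$ continuous. Since $\whH(\theta)=\whN_0/\whN_\infty$,
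\[
\Big|\E[\ell_0f(\whH(\theta))]-p_n\int_0^1f\Big|\le4\delta\|f\|_\infty+o(1).
\]
Let $\delta\downarrow0$. Bracketing indicators by continuous functions on a finite grid gives \eqref{eq:main}, and hence the coverage claim.

For the length, a continuous cutoff in $y$ in \eqref{eq:key} gives $\PP\{\ell_0=1,N_0\le2\delta\}\le3\delta+o(1)$. If $N_0>2\delta$, then $N_{-\delta}\ge\delta$. At $\vartheta=\theta-x\hat\sigma/\sqrt n$ with $x>0$, the weights in \eqref{eq:pivot} are those at $\theta$ multiplied by a constant times $e^{-xt_b}$. Therefore
\[
\frac{\whH(\vartheta)}{1-\whH(\vartheta)}\ge e^{x\delta}\frac{\whN_{-\delta}}{\whN_\infty}\ge e^{x\delta}\delta/2
\]
on $\{N_0>2\delta\}$, outside an event of probability $o(1)$. For large fixed $x$, this excludes $\vartheta$ and all smaller values from $\calI$. The same argument with $N_\infty-N_0$ bounds the other endpoint.

\paragraph{Step 2: an almost invariant law.}
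Since $nr^3\to0$ and $\Delta_n(k)\to0$, we can choose $\bar u$ with
\begin{equation}
\label{eq:ubar}
\bar u/r\to\infty,\qquad n\bar u^3\to0,\qquad(\bar u/r)\Delta_n(k)\to0 .
\end{equation}
Let $\bar P$ be the mixture of $PR_u$ over an exponential variable $u$ with mean $\bar u$, and let $\bar\E$ be its expectation. This law is used only in the proof. Shifting the exponential density gives
\begin{equation}
\label{eq:inv}
\bar PR_s\le e^{s/\bar u}\bar P .
\end{equation}
In particular, $\TV(\bar PR_s,\bar P)\to0$ for $s=O(r)$. Applying $R_u$ to $D\sim P$ changes $T$ by a variable with second moment $O(u)$, so $T\Rightarrow\N(0,1)$ under $\bar P$ too.

\begin{lemma}[Effect of the tilt]
\label{lem:tilt}
Fix $t$. The following statements hold uniformly over admissible $s$, and hence also with $K_t$ in place of $Q_{s,t}$.

(i) Let $D\sim P$ or $D\sim\bar P$, and let $D^*\sim Q_{s,t}(D,\cdot)$. If $\Var f(X)=O(1)$, then
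\[
n^{-1/2}\sum_i\{f(X_i^*)-f(X_i)\}=t\Cov(f(X),\psi(X))+o_p(1).
\]
In particular, $T(D^*)=T(D)+t+o_p(1)$.

(ii) Let $f_n$ be uniformly bounded functions of the dataset. If $f_n\to0$ in $\bar P$-probability, then $f_n\to0$ in $\bar PQ_{s,t}$-probability. For any uniformly bounded $f_n$,
\[
\int\varphi(T)f_n\rd(\bar PQ_{s,t})=\bar\E[\varphi(T-t)f_n]+o(1).
\]
\end{lemma}

\begin{lemma}[Most scales are good]
\label{lem:scale}
Let $A=\int_{1/2}^{3/2}R_{\bar sv}\rd v$ and $A'=\int_1^2R_{\bar sv}\rd v$. Put $e(\bar s)=\|A'A\pi-A\pi\|^2_{L^2(\bar P)}$. Then $\E\,e(\bar s)\to0$.
\end{lemma}

By Markov's inequality, there are sets of scales, of probability tending to one, on which $e(\bar s)\to0$ uniformly. It therefore suffices to prove \eqref{eq:key} along deterministic sequences $\bar s$ with $e(\bar s)\to0$. Fix one.

\paragraph{Step 3: \eqref{eq:key} holds under $\bar P$.}
Fix $t,w\in\R$. Lemma~\ref{lem:kernel} gives
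\[
K_{t+w}\approx Q_{\bar s/2,t+w}A,\qquad K_tK_w\approx Q_{\bar s/2,t+w}A'A .
\]
By Jensen's inequality and Lemma~\ref{lem:tilt}(ii), $Q_{\bar s/2,t+w}(A'A\pi-A\pi)\to0$ in $L^2(\bar P)$. Thus
\begin{equation}
\label{eq:flow}
K_th_w-h_{t+w}\to0\quad\text{in }L^2(\bar P).
\end{equation}

Let $D\sim\bar P$ and $D^*\sim K_t(D,\cdot)$. By \eqref{eq:flow},
\[
\E[h_w(D^*)h_{t+w}(D)]=\bar\E h_{t+w}^2+o(1).
\]
Next apply \eqref{eq:flow} to the pair $(-t,t+w)$, and transfer it to $\bar PK_t$ by Lemma~\ref{lem:tilt}(ii). With Jensen's inequality, this gives
\[
\E h_w(D^*)^2=\int(K_{-t}h_{t+w})^2\rd(\bar PK_t)+o(1)
\le\int h_{t+w}^2\rd(\bar PK_tK_{-t})+o(1).
\]
The right side is $\bar\E h_{t+w}^2+o(1)$, by $K_tK_{-t}\approx A'A'$ and \eqref{eq:inv}. Expanding the square, we conclude that
\[
\E\{h_w(D^*)-h_{t+w}(D)\}^2\to0 .
\]
Integrate over $w$, using Lemma~\ref{lem:tilt}(i), dominated convergence on bounded intervals, and tightness of $T$. The result is
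\begin{equation}
\label{eq:profile}
N_0(D^*)=N_t(D)+o_p(1),\qquad N_\infty(D^*)=N_\infty(D)+o_p(1).
\end{equation}

We now evaluate
\[
\E\big[\varphi(T(D)+t)\,\pi(D^*)\,W(N_0(D^*),N_\infty(D^*))\big]
\]
in two ways. First, use \eqref{eq:profile} and condition on $D$. Second, replace $T(D)+t$ by $T(D^*)$ and use Lemma~\ref{lem:tilt}(ii). Comparing the two gives
\[
\bar\E[\varphi(T+t)h_tW(N_t,N_\infty)]-\bar\E[\varphi(T-t)\,\pi\,W(N_0,N_\infty)]\to0 .
\]
Both terms are bounded. Their integrals over $|t|>C$ are uniformly small for large $C$, because $T$ is tight. We may therefore integrate over $t\in\R$. The substitution $y=N_t$ turns the first term into $\bar\E\int_0^{N_\infty}W(y,N_\infty)\rd y$. The second becomes $\bar\E[\pi W(N_0,N_\infty)]$. This is \eqref{eq:key} under $\bar P$.

\paragraph{Step 4: return to $P$.}
This is the only step that uses the basis.

\begin{lemma}[Removing the duplicates]
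\label{lem:transfer}
Fix $J\ge0$, $\kappa\in\{0,1\}$ and $\lambda,t_1,\dots,t_J\in\R$. The expectations of $e^{\ii\lambda T}\pi^\kappa\prod_{b=1}^Jh_{t_b}$ under $P$ and $\bar P$ differ by $o(1)$.
\end{lemma}

By polynomial approximation on $[0,1]^2$, it suffices to take $W$ to be a monomial. Each term of \eqref{eq:key} is then a constant times an integral, over a fixed subset of some $\R^J$, of
\[
\E\Big[\pi^\kappa\prod_{b=1}^J\varphi(T+t_b)h_{t_b}\Big].
\]
For $J\ge1$, the function $x\mapsto\prod_b\varphi(x+t_b)$ has an integrable Fourier transform. By Fourier inversion and Lemma~\ref{lem:transfer}, the displayed expectation differs by $o(1)$ between $P$ and $\bar P$. Tightness of $T$ again allows integration over the $t_b$. For $J=0$, use the lemma with $\lambda=0$. Hence \eqref{eq:key} holds under $P$. \qed

\subsection{Technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
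Consider sparse resamples with probabilities $q$ and $\tilde q$, where $q_i\ge s/2$ and $q_i+q_{i'}\le1/2$. Each pair has three outcomes. Bound its relative entropy by the $\chi^2$ divergence, add over pairs, and apply Pinsker's inequality. This gives
\[
\TV^2\le\frac2s\sum_i(\tilde q_i-q_i)^2 .
\]
For $R_s$ and $Q_{s,0}$, the probabilities differ by at most $s^2$. A composition of resamples with probabilities $q$ and $q'$ is a sparse resample with probabilities $q_i+(1-q_i-q_{i'})q'_i$. These differ from $q_i+q'_i$ by $O((s+s')^2)$. In both cases $\TV^2=O(nr^3)\to0$.

Finally, clipping is a contraction, $|t|\le L$ and $s\ge L^3/(2\sqrt n)$. So replacing $\psi(X_i)$ by $\hat\psi_i$ gives
\[
\TV^2\le\frac{4}{L\sqrt n}\sum_i\{\hat\psi_i-\psi(X_i)\}^2=O_p(1/L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
(i) Given $D$, the increment has mean
\[
\frac tn\sum_ia(X_i)\{f(X_i)-f(X_{i'})\},
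\]
because the terms in $s$ cancel within pairs. Its conditional variance has expectation $O(r)$. Under $PR_u$, the displayed mean has expectation $te^{-2u}\Cov(a(X),f(X))$ and variance $O(L^2/n)$. The claim follows because $u\to0$ in probability and $a-\psi\to0$ in $L^2(F)$. The case of $P$ is $u=0$.

(ii) Put $\bar a=\E a(X)$ and $c_0=1-2s+2t\bar a/\sqrt n$. Write $c_0=e^{-2u_0}$, so that $0<u_0=O(r)$. Under $PR_uQ_{s,t}$ the pairs are independent. The common value in a collapsed pair has law $F$, because the chance of overwriting a row does not depend on its partner. The uncollapsed part of the law of a pair has density
\[
e^{-2u}\big\{c_0+t(a(x)+a(x')-2\bar a)/\sqrt n\big\}
\]
with respect to $F\otimes F$. For the $j$th pair, let $y_j=(a(x)+a(x')-2\bar a)/\sqrt n$ if it is uncollapsed, and $y_j=0$ otherwise. Then
\[
PR_uQ_{s,t}=\Lambda\cdot PR_{u+u_0},\qquad \Lambda=\prod_j(1+ty_j/c_0).
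\]
The function $\Lambda$ does not depend on $u$, and it has mean one under every $PR_u$. By \eqref{eq:inv}, $\bar PQ_{s,t}\le e^{u_0/\bar u}\Lambda\cdot\bar P$. Hence the probability measures $\bar PQ_{s,t}$ and $\Lambda\cdot\bar P$ are $o(1)$ apart in total variation.

Under $PR_u$, the $y_j$ are i.i.d.\ and centered, with $|y_j|\le4L/\sqrt n\to0$. The difference $\sum_jy_j-T$ has second moment at most $\E(a-\psi)^2+4u$. The sum $\sum_jy_j^2$ has mean $e^{-2u}\Var a(X)$ and variance $O(L^2/n)$. Expanding the logarithm gives
\[
\log\Lambda=tT-t^2/2+o_p(1)\quad\text{under }\bar P .
\]
So $\Lambda$ is nonnegative, has mean one, and converges in law to a variable of mean one. It is therefore uniformly integrable. Both claims follow, since $\varphi(T)e^{tT-t^2/2}=\varphi(T-t)$. The argument applies to every admissible sequence $s$, which gives uniformity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
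By \eqref{eq:inv} and Jensen's inequality, $U_s=e^{-s/(2\bar u)}R_s$ is a contraction semigroup on $L^2(\bar P)$. It is strongly continuous, since $|R_sf-f|\le2ns\|f\|_\infty$ for bounded $f$.

The dilation theorem \citep[Section I.8]{nagy} states that such a semigroup has the form $U_s=\Pi V_s$. Here $V_s$ is a strongly continuous unitary group on a larger Hilbert space, and $\Pi$ is the orthogonal projection onto the original space. Let $\nu$ be the spectral measure of $\pi$ for $V_s$. Its mass is $\|\pi\|^2\le1$. Then
\begin{align*}
\Big\|\int_1^2\!\!\int_{1/2}^{3/2}(U_{s(v+w)}-U_{sv})\pi\rd v\rd w\Big\|^2
&\le\int\Big|\int_1^2(e^{\ii\lambda sw}-1)\rd w\Big|^2\Big|\int_{1/2}^{3/2}e^{\ii\lambda sv}\rd v\Big|^2\nu(\mathrm d\lambda)\\
&\le\int\min\{4\lambda^2s^2,\ 16/(\lambda^2s^2)\}\,\nu(\mathrm d\lambda).
\end{align*}
The integral of the last bound against $\mathrm ds/s$ on $(0,\infty)$ is at most $8$. So its mean at $s=\bar s$ is at most $8/\log L\to0$. Replacing $U$ by $R$ changes the function inside the norm by $O(r/\bar u)$, uniformly.
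\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}

The quantity of interest is the expectation of $e^{\ii\lambda T}$ times a product of labels, obtained from $D$ and from $J$ conditionally independent resamples. Condition on their rates $s_b\in[\bar s,2\bar s]$, and on $u$. At a cost of $2e^{-C}$ we may assume $u\le C\bar u$, where $C$ is a large constant.

Generate each resample in two stages. First mark each pair with probability $6r$, independently of the data. Then, in a marked pair, overwrite row $i$ with probability $q_i/(6r)$. Call a pair \emph{active} if it is marked in some resample and is not collapsed in $D$. Pairs are active independently, with probability $\rho=1-(1-6r)^J$ under $P$ and $\rho e^{-2u}$ under $PR_u$. The relative entropy between the two laws of the active set is $O(nru^2)$, which tends to zero by \eqref{eq:ubar}.

Given the active set, the contents of the active pairs and their fates in the resamples have the same law in both experiments. Couple these variables so that they agree with probability $1-o(1)$. Condition on them, and on the positions of the $j$ pairs that are collapsed under $PR_u$. The values in the inactive pairs are generated afterwards.

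Inactive pairs are the same in $D$ and in all the resamples. Thus the expected product of labels is a function $\Psi$, with values in $[0,1]$, of the sum of $g$ over the inactive rows. The function $\Psi$ is the same in both experiments. The $j$ distinguished pairs contribute a sum $V$ distributed as $Y_{1:2j}$ under $P$, and a sum $V'$ distributed as $2Y_{1:j}$ under $PR_u$. The other inactive rows, relabeled $X_1,\dots,X_N$, are i.i.d.\ from $F$ in both.

We have $\E j\le nu$, and $N\ge0.9n$ with probability tending to one. The distinguished pairs contribute $O(\sqrt{j/n})$ to $T$ in $L^2$, so we may omit them from the exponent. It remains to bound
\begin{equation}
\label{eq:char}
\Big|\E\Big[\prod_{i\le N}e^{\ii\lambda\psi(X_i)/\sqrt n}\,
\Big\{\Psi\Big(\sum_{i\le N}g(X_i)+V\Big)-\Psi\Big(\sum_{i\le N}g(X_i)+V'\Big)\Big\}\Big]\Big| .
\end{equation}

Write $e^{\ii\lambda\psi(x)/\sqrt n}=\frac34+w(x)$. Then
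\[
|w|^2=\tfrac1{16}+\tfrac32\{1-\cos(\lambda\psi/\sqrt n)\},\qquad\text{so}\qquad \E|w(X)|\le\tfrac14e^{6\lambda^2/n}.
\]
Expand the product as $\sum_I(3/4)^{|I|}\prod_{i\notin I}w(X_i)$, over subsets $I$ of $\{1,\dots,N\}$. Given the rows outside $I$, the expectation of the braces in \eqref{eq:char} has absolute value at most one. It is at most $\Delta_n(j)$ if $|I|\ge m$. Hence \eqref{eq:char} is at most
\[
e^{6\lambda^2}\big[\Delta_n(j)+\PP\{\mathrm{Bin}(N,3/4)<m\}\big].
\]
The binomial probability tends to zero uniformly over $N\ge0.9n$. By subadditivity and \eqref{eq:ubar},
\[
\E\Delta_n(j)\le(1+C\bar u/r)\Delta_n(k)\to0 .
\]
Letting $n\to\infty$ and then $C\to\infty$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Choose $\bar u$ to satisfy the first two conditions in \eqref{eq:ubar}. Let $D\sim P$ and $\bar D\sim R_u(D,\cdot)$, with $u$ exponential of mean $\bar u$. A variance calculation gives $T(\bar D)=T(D)+o_p(1)$ and $\whZ(\bar D)=\whZ(D)+o_p(n^{-1/2})$. By Lemma~\ref{lem:tilt}(i) and \eqref{eq:cont}, both $h_t(D)$ and $h_t(\bar D)$ equal
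\[
\pi(\whZ(D)+t\Gamma/\sqrt n)+o_p(1).
\]
Likewise $\pi(\bar D)=\pi(D)+o_p(1)$. This proves the conclusion of Lemma~\ref{lem:transfer}, which was the only use of Assumption~\ref{as:basis}.

Now fix a value $x$ of $\whT(\vartheta)$. As in \eqref{eq:mc}, the numerator and denominator of \eqref{eq:pivot}, multiplied by $2L/B$, differ from those of \eqref{eq:oracle} by $o_p(1)$. The vector $\Gamma$ is bounded, so \eqref{eq:cont} at $t=0$ implies
\[
\lim_{\ep\downarrow0}\limsup_n\E\Big|\frac1\ep\int_0^\ep\pi(\whZ+t\Gamma/\sqrt n)\rd t-\pi(\whZ)\Big|=0 .
\]
Also $\PP\{\ell_0=1,\pi(\whZ)\le\delta\}\le\delta$. On the selection event, the denominator of \eqref{eq:oracle} is therefore bounded away from zero in probability, uniformly over $|x|\le C$. This gives convergence of $\whH-H$ at each $x$. Both pivots are monotone in $x$, and the derivative of $H$ in $x$ is at most $2$ divided by its denominator. A finite grid gives uniform convergence. \qed

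\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

We may assume $\eta<1$. Put $\beta=\eta/5$, $K=\lceil1/\beta\rceil$ and $\tau=n^{-1/2}\sum_i(2\xi_i-1)$. For $j=1,\dots,K$, let $x_j=3Cj$ and $\theta_j=1/2+x_j/(2\sqrt n)$, where $C>0$ is the length constant. An interval of length $C/\sqrt n$ contains at most one $\theta_j$. Write $\PP_j$ for probability at $\theta_j$. In cases (a) and (b), this includes a prior on $\mu$, specified below.

The likelihood ratio of $\theta_j$ to $1/2$ is proportional to $e^{(x_j+o(1))\tau}$. Choose $b_0>0$ with $e^{2x_Kb_0}<2$. Let
\[
E=\{|\tau|\le b_0\}\cap E_G,
\]
where $E_G$ does not involve the $\xi_i$ and has probability bounded below. For large $n$, the conditional law given $E$ at $\theta_j$ has density at most $2$ with respect to that at $1/2$. Since the procedure is informative and $\tau\Rightarrow\N(0,1)$ at $1/2$,
\begin{equation}
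\label{eq:low}
\min_j\PP_j\{\theta_j\in\calI^\circ\mid E\}\le2\beta+o(1),\qquad
\max_j\PP_j\{|\tau|>(1-\beta)b_0\mid E\}\le2\beta+o(1).
\end{equation}
We will construct a rule that selects $M$ on $E$ and satisfies, for all $j$,
\begin{equation}
\label{eq:goal}
\PP_j\{E^c\mid\whM=M\}\le\beta+o(1),\qquad \PP_j\{\calI\ne\calI^\circ\mid E\}\le2\beta+o(1).
\end{equation}
Then some $\theta_j$ has conditional coverage at most $5\beta+o(1)$. The selection probability will not depend on $\mu$, so the same bound holds at some fixed $\mu$.

\paragraph{Case (c).}
By rational independence, the sum of the $G_i$ determines their multiplicities. Select $M$ if $|\tau|\le b_0$ or if some value of $G$ is repeated. Let $E_G$ be the event of no repetition, which has probability at least $1-1/n$. On $E$, each resample either permutes $D$ or repeats a row, so it returns $M$. This proves \eqref{eq:goal}.

\paragraph{The Gaussian construction.}
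Let $U=\sqrt n(\bar G-\mu)$ and $R=(\|U\|^2-d)/\sqrt{2d}$, so that $R\Rightarrow\N(0,1)$. For a constant $\ep>0$ chosen below, let $E_G=\{\rho-\ep<R\le\rho\}$, and select $M$ on $E\cup\{R>\rho\}$. As $\rho\to\infty$, the normal probability of $(\rho,\infty)$ is negligible relative to that of $(\rho-\ep,\rho]$. Thus the first part of \eqref{eq:goal} holds for a large constant $\rho$, chosen after $\ep$.

Describe a resample by its multiplicities $1+v_i$, where $\sum_iv_i=0$, and put $\delta(v)=n^{-1/2}\sum_iv_iG_i$. Its statistics satisfy
\[
|\tau^*-\tau|\le\|v\|_1/\sqrt n,\qquad \sqrt{2d}\,(R^*-R)=2\langle U,\delta(v)\rangle+\|\delta(v)\|^2 .
\]
For fixed $v$, the variable $\|\delta(v)\|^2$ has law $(\|v\|^2/n)\chi^2_d$.

Give $\mu$ a centered isotropic Gaussian prior. As its variance grows, the laws of $(U,\bar G)$ and $(U,\mu)$ merge in total variation. The residuals $G_i-\bar G$ are independent of both. We can therefore choose the variance so that $U$ is independent of $D$, up to an error $o(1)$ in total variation.

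Consider the resamples that the procedure requests when all answers are $M$. They depend only on $D$ and on its own randomness. For $U$ independent of $\delta\ne0$ and $y>0$,
\[
\PP\{2\langle U,\delta\rangle<-\|\delta\|^2/2-y\mid\delta\}
\le\exp\Big\{-\frac{(\|\delta\|^2/2+y)^2}{8\|\delta\|^2}\Big\}\le e^{-y/4}.
\]
Take $y=4\log B+d^{1/4}$. With probability tending to one, all these resamples satisfy
\begin{equation}
\label{eq:radius}
R^*-R\ge\big(\|\delta(v)\|^2/2-y\big)/\sqrt{2d}.
\end{equation}

\paragraph{Case (a).}
There are at most $4^n$ vectors $v$, and $\PP\{\chi_d^2\le\gamma d\}\le(e\gamma)^{d/2}$ for $\gamma<1$. Choose $\gamma>0$ with $(e\gamma)^{c/2}\le1/8$. Since $v$ has integer entries, with probability at least $1-2^{-n}$,
\[
\|\delta(v)\|^2\ge\gamma d\|v\|_1/n\quad\text{for all }v .
\]
Set $\ep=\gamma\beta b_0\sqrt c/6$, and note that $y=o(\sqrt d)$. By \eqref{eq:low}, given $E$ we have
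\[
|\tau|\le(1-\beta)b_0\quad\text{and}\quad R>\rho-\ep+y/\sqrt{2d},
\]
except with probability at most $2\beta+o(1)$. Work on all these events. A resample with $\|v\|_1\le\beta b_0\sqrt n$ has $|\tau^*|\le b_0$ and $R^*>\rho-\ep$. Any other resample has $R^*-R\ge2\ep-o(1)$ by \eqref{eq:radius}, and hence $R^*>\rho$. Both kinds return $M$, which proves \eqref{eq:goal}.

\paragraph{Case (b).}
Take $\ep=1$. By the bounded differences inequality, an ordinary bootstrap sample omits at least $n/4$ rows, except with probability exponentially small in $n$. Also $\chi^2_d\ge d/2$, except with probability exponentially small in $d$. Since $\log B=o(d)$ and $d\le n$, all $B$ samples have $\|\delta(v)\|^2\ge d/8$ with probability tending to one. As $y=o(d)$, \eqref{eq:radius} then gives $R^*>R+1$ for all of them. On $E$ they all return $M$, which proves \eqref{eq:goal}. \qed

\paragraph{Procedures that invent rows.}
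For unknown $g$, an authentication device in the spirit of \citet{wegman} extends (a) to arbitrary input datasets of size $n$. Let $\iota$ be a Borel injection of the row space into $\R$. Let $f$ be a polynomial of degree $n$ with independent standard normal coefficients. Append the entry $f(\iota(\xi,G))$ to each row. Append to $g(X)=(\xi,G)$ the indicator that this entry is incorrect, and return $M$ whenever that coordinate of the basis is nonzero.

The new coordinate vanishes under $F$, so $\Delta_n$ is unchanged. Given $D$, the value of $f$ at any new point has a continuous law. Almost surely, then, every requested dataset that contains an invented row returns $M$. For a procedure that is informative uniformly in $(\mu,f)$, the proof of (a) applies with $(\mu,f)$ in place of $\mu$.

\subsection{Proof of Proposition~\ref{prop:delta}}

(i) Let $G\sim\N(0,mI_d)$ be independent of the $Y_i$, and put $\tilde Y_i=Y_i\one\{\|Y_i\|^2\le m/4\}$. The Cauchy--Schwarz and Markov inequalities give
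\[
\|\E\tilde Y_1\|^2\le\PP\{\|Y_1\|^2>m/4\}\le4d/m .
\]
Also $\E\langle\tilde Y_1,\tilde Y_2\rangle^2\le d$. For $c\in\{1,2\}$, the bound $e^x\le1+x+x^2$ on $[-1,1]$ gives
\[
\chi^2(G+c\tilde Y_1\,\|\,G)=\E e^{c^2\langle\tilde Y_1,\tilde Y_2\rangle/m}-1\le32d/m^2 .
\]
Since $\TV\le\frac12\sqrt{\chi^2}$, we obtain
\[
\TV(G+cY_1,G)\le6\sqrt d/n+\PP\{\|Y_1\|^2>n/8\}.
\]
In the definition of $\Delta_n(k)$, replace $Y_{1:m}$ by $G$ on both sides, at a cost of $2\tau_n$. Then remove the other $3j$ summands one at a time, using the last bound.

(ii) Let $V$ and $V'$ be copies of $Y_{1:j}$, independent of each other and of $Y_{1:m}$. Condition on $V$ and apply Pinsker's inequality. With $\mathsf I$ denoting mutual information,
\[
\TV(Y_{1:m}+V+V',\,Y_{1:m}+2V)^2\le\tfrac12\mathsf I(V;Y_{1:m}+V)=\tfrac12(\mathsf H_{m+j}-\mathsf H_m).
\]
The increments $\mathsf H_{i+1}-\mathsf H_i=\mathsf I(Y_1;Y_{1:i+1})$ are nonincreasing by data processing, as in \citet{kv}. Hence $\mathsf H_{m+j}-\mathsf H_m\le j\mathsf H_m/m$, and the bound follows. \qed

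\end{document}
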